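# A short proof of convergence of the penalization method for reflecting SDEs with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Łaukajtys and Słomiński on the approximation of reflecting stochastic differential equations (SDEs) in convex domains by equations with penalization terms. The driving processes may jump, and the coefficient is only continuous and of linear growth. We show directly that the projections of the penalized solutions onto the domain are tight in the Skorokhod topology $J_1$, and that they may replace the penalized solutions under the stochastic integral. The classical limit theorem for stochastic integrals then identifies the limit equation.

## 1. Introduction

Fix a nonempty open convex set $D\subset\mathbb R^d$, and write $\Pi$ for the nearest-point projection onto $\bar D$. This paper concerns the reflecting SDE

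$$X_t=H_t+\int_0^t f(X_{s-})\,dZ_s+K_t,\qquad t\in\mathbb R^+. \tag{1.1}$$

Here $H$ is adapted with $H_0\in\bar D$, $Z$ is a $d$-dimensional semimartingale with $Z_0=0$, and $K$ keeps $X$ in $\bar D$ by normal reflection. The coefficient $f:\mathbb R^d\to\mathbb R^d\otimes\mathbb R^d$ is continuous and satisfies

$$\|f(x)\|\le L(1+|x|),\qquad x\in\mathbb R^d. \tag{1.2}$$

The penalization method replaces the reflection by a strong drift towards $\bar D$:

$$X^n_t=H^n_t+\int_0^t f(X^n_{s-})\,dZ^n_s-n\int_0^t\big(X^n_s-\Pi(X^n_s)\big)\,ds. \tag{1.3}$$

For diffusions the method goes back to Lions, Menaldi and Sznitman [12] and Menaldi [15]. Menaldi and Robin [16] allowed Poissonian jumps that leave $K$ continuous. General jumps cause a new difficulty. If $D=(0,\infty)$, $f=0$ and $H^n=-\mathbf 1_{[1,\infty)}$, then $X^n_t=-e^{-n(t-1)}\mathbf 1_{\{t\ge1\}}$, and no subsequence converges in $J_1$ (cf. [18, Example 2.5]). Łaukajtys and Słomiński therefore worked in Jakubowski's $S$-topology. They treated Lipschitz $f$ and constant $H$ in [10], and the general case in [11, Theorem 4.3].

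Later work extends the method to maximal monotone operators, for deterministic inputs [14] and for fixed $(H,Z)$ with locally Lipschitz $f$ [13]. Rozkosz and Słomiński [18] use the deterministic results of [11] to study boundary functionals. To our knowledge, the proof in [11] has remained the only proof of the general theorem.

That proof starts from the solvability of the Skorokhod problem for càdlàg inputs [9] and from pathwise estimates modelled on Cépa's [1]. It then uses moment inequalities from [10], a stochastic Gronwall lemma, auxiliary equations with step inputs, a smoothing of $f$, and Jakubowski's theorem [3] on stochastic integrals whose integrands do not converge in $J_1$.

Our purpose is to prove the same theorem, Theorem 4.3 below, without any of these. Apart from basic stochastic calculus and weak convergence, we use only the classical $J_1$ limit theorem for stochastic integrals [6, 8]. The $S$-topology enters only in the assertion that mentions it.

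In Section 2 we compare a penalized path with exponential relaxation along a single normal ray. This gives one inequality, which controls both $\Pi(X^n)$ and the distance from $X^n$ to $\bar D$. In Section 3 we bound $X^n$ and the variation of its penalization term together, by applying Itô's formula to a logarithm. In Section 4 we prove that $\Pi(X^n)$ is $J_1$-tight and that $Z^n$ hardly moves while $X^n$ is away from $\bar D$. The theorem follows from these two facts. The Appendix recalls the $S$-topology.

Several ingredients have earlier sources. The computation in Lemma 2.2 is Tanaka's monotonicity argument [20], and the exponential solution used there appears in [10, 11]. The $J_1$-convergence of the projections is in [11, Corollary 2.4], where it is deduced from convergence of the penalized paths. We reverse that order. The passage to the limit over half-open intervals in Lemma 2.3 resembles a step in the proof of [18, Theorem 2.6]. Step approximation along stopping times is standard (see [3, 8]), as are logarithmic Lyapunov functions in non-explosion arguments (see [7]). Lemma 4.2 takes the place of the condition on the order of oscillations in [3].

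**Notation.** We write $\mathbb D$ for the space of càdlàg paths on $\mathbb R^+$ with values in a Euclidean space, equipped with $J_1$. A tuple of paths is always regarded as one vector-valued path. We put $\|x\|_q=\sup_{t\le q}|x_t|$, and $|k|_t$ is the Euclidean variation of $k$ on $[0,t]$. Matrices carry the operator norm, and $[Z]=\sum_i[Z^i]$. For an interval $T$, let $\omega_x(T)=\sup_{s,t\in T}|x_t-x_s|$, and let

$$\omega'_x(\delta,q)=\inf\Big\{\max_{j\le l}\omega_x([s_{j-1},s_j)):\ 0=s_0<\dots<s_l=q,\ \ s_j-s_{j-1}\ge\delta\text{ for }j<l\Big\}.$$

A sequence $\{V^n\}$ is tight in $\mathbb D$ if and only if, for all $q,\eta>0$, the variables $\|V^n\|_q$ are bounded in probability and $\lim_{\delta\downarrow0}\limsup_nP(\omega'_{V^n}(\delta,q)>\eta)=0$ [2, Theorem VI.3.21]. Filtrations satisfy the usual conditions, and probability spaces may depend on $n$.

After a translation, which changes only the constant in (1.2), we assume that $D$ contains the closed ball of radius $2r>0$ about the origin.

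## 2. The deterministic case

Put $\beta(x)=x-\Pi(x)$, so that $|\beta(x)|=\operatorname{dist}(x,\bar D)\le|x|$. The maps $\Pi$ and $|\beta|$ are 1-Lipschitz.

**Remark 2.1.** The point $\Pi(x)\in\bar D$ is characterized by

$$\langle z-\Pi(x),\beta(x)\rangle\le0,\qquad z\in\bar D. \tag{2.1}$$

Hence $\Pi(\Pi(x)+c\beta(x))=\Pi(x)$ for $c\ge0$. Since $\Pi$ is 1-Lipschitz, $\beta$ is monotone: $\langle x-x',\beta(x)-\beta(x')\rangle\ge0$. Finally, taking $z=v+r\beta(x)/|\beta(x)|$ in (2.1) when $\beta(x)\ne0$ gives the familiar inequality (cf. [15])

$$\langle x-v,\beta(x)\rangle\ge r|\beta(x)|,\qquad |v|\le r. \tag{2.2}$$

Let $y\in\mathbb D$ with $y_0\in\bar D$. A pair $(x,k)\in\mathbb D$ *solves the Skorokhod problem for* $y$ if:

- $x=y+k$ takes values in $\bar D$;
- $k_0=0$ and $k$ has locally bounded variation;
- $dk=\mathbf n\,d|k|$, where for $d|k|$-almost every $s$ we have $x_s\in\partial D$ and $\mathbf n_s$ is a unit vector with $\langle z-x_s,\mathbf n_s\rangle\ge0$ for all $z\in\bar D$.

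For $y^n\in\mathbb D$ with $y^n_0\in\bar D$, the penalized equation is

$$x^n=y^n+k^n,\qquad k^n_t=-n\int_0^t\beta(x^n_s)\,ds. \tag{2.3}$$

Since $\beta$ is Lipschitz, Picard iteration gives a unique solution, which is a Borel function of $y^n$. Set $b^n_q=\|x^n\|_q+|k^n|_q$.

**Lemma 2.2.** *Suppose that $0\le s\le t\le q$, $\omega_{y^n}([s,t])\le\gamma$ and $b^n_q\le b$. Then*

$$|\Pi(x^n_t)-\Pi(x^n_s)|\le\gamma+\sqrt{2\gamma b}, \tag{2.4}$$

$$|\beta(x^n_t)|\le\gamma+\sqrt{2\gamma b}+b\,e^{-n(t-s)}. \tag{2.5}$$

*Proof.* We omit the superscript $n$. For $u\ge s$ let

$$\xi_u=\Pi(x_s)+e^{-n(u-s)}\beta(x_s).$$

By Remark 2.1, $\Pi(\xi_u)=\Pi(x_s)$ and $\beta(\xi_u)=e^{-n(u-s)}\beta(x_s)$. Thus $\xi_s=x_s$ and $\xi'=-n\beta(\xi)$.

The function $w_u=x_u-\xi_u-(y_u-y_s)$ is absolutely continuous, with $w_s=0$ and $w'=-n(\beta(x)-\beta(\xi))$. By monotonicity of $\beta$,

$$|w_t|^2=-2n\int_s^t\langle w_u,\beta(x_u)-\beta(\xi_u)\rangle\,du\le2\gamma n\int_s^t\big(|\beta(x_u)|+|\beta(\xi_u)|\big)\,du\le2\gamma b.$$

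Hence $|x_t-\xi_t|\le\gamma+\sqrt{2\gamma b}$. Now apply the 1-Lipschitz maps $\Pi$ and $|\beta|$. ∎

**Lemma 2.3.** *Suppose that, along a subsequence, $(\Pi(x^n),y^n)\to(x,y)$ in $\mathbb D$ and $\sup_nb^n_q<\infty$ for every $q$. Then $(x,x-y)$ solves the Skorokhod problem for $y$, and $x^n_t\to x_t$ whenever $\Delta y_t=0$.*

*Proof.* Put $k=x-y$ and $k_{0-}=0$. Clearly $x$ is $\bar D$-valued, and $x^n_0=y^n_0\to y_0=x_0$. Choose increasing homeomorphisms $\lambda_n$ of $\mathbb R^+$, tending uniformly to the identity, such that $(\Pi(x^n),y^n)\circ\lambda_n\to(x,y)$ locally uniformly.

Fix $t,\gamma>0$, and choose $s<t$ with $\omega_y([s,t))<\gamma$. For large $n$, the oscillation of $y^n$ on $[\lambda_n(s),\lambda_n(t))$ is less than $\gamma$. The length of this interval tends to $t-s>0$. Using (2.5), and letting first $n\to\infty$ and then $\gamma\downarrow0$, we get

$$\beta(x^n_{\lambda_n(t)-})\to0. \tag{2.6}$$

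If $\Delta y_t=0$, the same argument on a neighbourhood of $t$ gives $\beta(x^n_t)\to0$. Also $|\Delta\Pi(x^n)|\le|\Delta y^n|$ implies $|\Delta x|\le|\Delta y|$. So in this case $x$ is continuous at $t$, whence $\Pi(x^n_t)\to x_t$ and $x^n_t\to x_t$.

The functions $\kappa^n=k^n\circ\lambda_n$ are continuous, so (2.6) yields

$$\kappa^n_t=x^n_{\lambda_n(t)-}-y^n_{\lambda_n(t)-}\to k_{t-},\qquad t>0,$$

while $\kappa^n_0=k_{0-}=0$. Their variations are locally bounded uniformly in $n$. Therefore $k$ has locally bounded variation, and $d\kappa^n([s,t))\to dk([s,t))$ for all $s<t$.

On $[s,t)$, the path $x$ is a uniform limit of step functions that are constant on intervals of the form $[u,v)$. It is also the uniform limit of $\Pi(x^n)\circ\lambda_n$. Consequently, for $z\in\bar D$,

$$\int_{[s,t)}\langle z-x_u,dk_u\rangle=\lim_n\int_s^t\big\langle z-\Pi(x^n_{\lambda_n(u)}),d\kappa^n_u\big\rangle\ge0,$$

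where the inequality follows from (2.1).

Write $dk=\mathbf n\,d|k|$ with $|\mathbf n|=1$, and let $z$ range over a countable dense subset of $\bar D$. We find that, for $d|k|$-almost every $u$, $\langle z-x_u,\mathbf n_u\rangle\ge0$ for all $z\in\bar D$. This forces $x_u\in\partial D$. ∎

## 3. Estimates for stochastic processes

Let $Z^n$ be $(\mathcal F^n_t)$-semimartingales with $Z^n_0=0$. Stricker's condition [19] reads as follows.

**(UT)** For each $q$, the variables $\int_0^qU\,dZ^n$ are bounded in probability, uniformly over $n$ and over all $U=\sum_iU_i\mathbf 1_{(t_i,t_{i+1}]}$ with $0=t_0<\dots<t_l=q$ deterministic, $U_i$ being $\mathcal F^n_{t_i}$-measurable and $|U_i|\le1$.

We use it in the following standard form. For all $q,\eta>0$ there is $c>0$ such that

$$P\Big(\Big\|\int_0^\cdot U\,dZ^n\Big\|_q>ca\Big)\le\eta+P(\|U\|_q>a) \tag{3.1}$$

for all $n$, all $a>0$, and all adapted left-continuous $U$ with right limits, with values in a fixed space of matrices. Indeed, stopping $U$ when its norm first exceeds $a$ reduces the claim to $\|U\|\le a$. For Riemann sums on a deterministic grid, stop at the first grid point where the sum exceeds $ca$ in norm and apply (UT). Then refine the grid.

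Three consequences will be used.

- The variables $\|Z^n\|_q$ and $[Z^n]_q=|Z^n_q|^2-2\int_0^q\langle Z^n_{s-},dZ^n_s\rangle$ are bounded in probability.
- If $U^n$ are integrands as in (3.1) and $\{\|U^n\|_q\}$ is bounded in probability for each $q$, then $\{\int U^n\,dZ^n\}$ satisfies (UT).
- Condition (UT) holds for adapted processes starting at $0$ whose variations on each $[0,q]$ are bounded in probability. It is preserved under forming sums and tuples.

The limit theorem that we need is due to Jakubowski, Mémin and Pagès [6]; see also [8, Theorem 2.2] and [2, Theorem VI.6.22]. The form below follows by including $V^n$ among the entries of the integrand.

**Theorem 3.1.** *Let $V^n$ be $(\mathcal F^n_t)$-adapted, let $\{Z^n\}$ satisfy* (UT)*, and suppose that $(V^n,Z^n)\to(V,Z)$ in law in $\mathbb D$. Then $Z$ is a semimartingale for the usual augmentation of the filtration generated by $(V,Z)$. Moreover, for every continuous matrix-valued $\phi$,*

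$$\Big(V^n,Z^n,\int_0^\cdot\phi(V^n_{s-})\,dZ^n_s\Big)\to\Big(V,Z,\int_0^\cdot\phi(V_{s-})\,dZ_s\Big)\quad\text{in law in }\mathbb D.$$

**Lemma 3.2.** *Let $V^n$ be adapted càdlàg processes that are tight in $\mathbb D$ or satisfy* (UT)*. For each $\varepsilon>0$ there are adapted càdlàg step processes $V^{n,\varepsilon}$ such that $V^{n,\varepsilon}_0=V^n_0$, $|V^n-V^{n,\varepsilon}|\le\varepsilon$, and their numbers of jumps on each $[0,q]$ are bounded in probability.*

*Proof.* Define $\tau_0=0$ and $\tau_{j+1}=\inf\{t>\tau_j:|V^n_t-V^n_{\tau_j}|>\varepsilon\}$. Put $V^{n,\varepsilon}=V^n_{\tau_j}$ on $[\tau_j,\tau_{j+1})$, and let $\nu$ be the number of its jumps on $[0,q]$. Each jump has size at least $\varepsilon$.

If $\omega'_{V^n}(\delta,q+1)<\varepsilon$, then each cell of a suitable partition contains at most one $\tau_j$, so $\nu\le(q+1)/\delta+1$. This settles the tight case.

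Under (UT), integration by parts gives

$$\varepsilon^2\nu\le\sum_j|V^n_{\tau_{j+1}\wedge q}-V^n_{\tau_j\wedge q}|^2=2\int_0^q\langle V^n_{s-}-V^{n,\varepsilon}_{s-},dV^n_s\rangle+[V^n]_q,$$

and the right side is bounded in probability by (3.1). ∎

From now on we work under the hypotheses of the main theorem.

**(H)** The function $f$ is continuous and satisfies (1.2). The processes $H^n$ are $(\mathcal F^n_t)$-adapted and càdlàg, with $H^n_0\in\bar D$. The $(\mathcal F^n_t)$-semimartingales $Z^n$ start at $0$ and satisfy (UT). Moreover, $(H^n,Z^n)\to(H,Z)$ in law in $\mathbb D$, and $X^n$ solves (1.3).

Write

$$Y^n=H^n+\int_0^\cdot f(X^n_{s-})\,dZ^n_s,\qquad K^n=X^n-Y^n,\qquad B^n_q=\|X^n\|_q+|K^n|_q.$$

The paths of $(X^n,Y^n,K^n)$ satisfy (2.3).

**Lemma 3.3.** *For every $q$, the sequence $\{B^n_q\}$ is bounded in probability.*

*Proof.* Let $G^n=H^{n,r}$ be given by Lemma 3.2. Its variation on $[0,q]$ is bounded in probability, so $R^n=(G^n-G^n_0,Z^n)$ satisfies (UT). We now omit the superscript $n$. Put

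$$W=X-(H-G),\qquad F_t=\big(\mathrm{Id},\,f(X_{t-})\big),$$

so that $W=H_0+\int F\,dR+K$. Since $|H-G|\le r$, inequality (2.2) gives $-\langle W,dK\rangle\ge r\,d|K|$. Hence

$$\Phi_t:=1+|W_t|^2-2\int_0^t\langle W_s,dK_s\rangle\ \ge\ 1+|W_t|^2+2r|K|_t. \tag{3.2}$$

By (1.2), $\|F_t\|\le C\Phi_{t-}^{1/2}$ with $C=1+L(2+r)$. As $K$ is continuous and of finite variation, Itô's formula gives

$$d\Phi=2\langle W_-,F\,dR\rangle+d[W],\qquad d[W]\le\|F\|^2\,d[R]\le C^2\Phi_-\,d[R].$$

Apply Itô's formula to $\log\Phi$. By concavity, the second-order and jump corrections are nonpositive. Thus

$$\log\Phi_t\le\log\Phi_0+\int_0^t\frac{d\Phi_s}{\Phi_{s-}}\le\log(1+|H_0|^2)+2\int_0^t\Big\langle\frac{F_s^{\mathsf T}W_{s-}}{\Phi_{s-}},dR_s\Big\rangle+C^2[R]_t.$$

The last integrand is bounded by $C$, which does not depend on $n$. By (3.1), the supremum over $t\le q$ of the right side is bounded in probability. The lemma now follows from (3.2) and $|X|\le|W|+r$. ∎

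## 4. Penalization of reflecting SDEs

We use the definitions of [11]. A *weak solution* of (1.1) consists of adapted càdlàg processes $(X,K,H,Z)$ on some filtered probability space such that $(H,Z)$ has the prescribed law, $Z$ is a semimartingale, and $(X,K)$ almost surely solves the Skorokhod problem for $H+\int f(X_-)\,dZ$. *Weak uniqueness* means that $(X,K)$ has the same law for all weak solutions.

For a continuous function $h$ on $\mathbb R^d$ whose values are matrices with $d$ columns, put

$$I^n(h)=\int_0^\cdot h(X^n_{s-})\,dZ^n_s.$$

The theorem will follow from two lemmas about these integrals. Both use the following Riemann sums.

By Lemma 3.3, the sequence $X^n-H^n=I^n(f)+K^n$ satisfies (UT). Apply Lemma 3.2, with $\varepsilon/2$, to $H^n$ and to $X^n-H^n$, and add the results. This gives adapted step processes $X^{n,\varepsilon}$ with $|X^n-X^{n,\varepsilon}|\le\varepsilon$, whose numbers $\nu^{n,\varepsilon}_q$ of jumps on $[0,q]$ are bounded in probability for fixed $\varepsilon$.

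Let $h_\varepsilon$ be Borel functions with $\|h_\varepsilon\|\le\|h\|$ and $h_\varepsilon\to h$ locally uniformly as $\varepsilon\downarrow0$. Set $J^{n,\varepsilon}=\int h_\varepsilon(X^{n,\varepsilon}_-)\,dZ^n$. Lemma 3.3, uniform continuity of $h$ on balls, and (3.1) give

$$\lim_{\varepsilon\downarrow0}\sup_nP\big(\|I^n(h)-J^{n,\varepsilon}\|_q>\eta\big)=0,\qquad q,\eta>0. \tag{4.1}$$

For $s<t\le q$, the increment $J^{n,\varepsilon}_t-J^{n,\varepsilon}_s$ is a sum of at most $1+\nu^{n,\varepsilon}_q$ terms of the form $h_\varepsilon(X^{n,\varepsilon}_u)(Z^n_v-Z^n_u)$. Therefore

$$|J^{n,\varepsilon}_t-J^{n,\varepsilon}_s|\le C^{n,\varepsilon}\sup|Z^n_v-Z^n_u|. \tag{4.2}$$

The supremum is over intervals $[u,v)\subset[s,t)$ on which $h_\varepsilon(X^{n,\varepsilon})$ does not vanish, with $\sup\emptyset=0$. The factor $C^{n,\varepsilon}=(1+\nu^{n,\varepsilon}_q)\|h(X^{n,\varepsilon})\|_q$ is bounded in probability for fixed $\varepsilon$ and $q$.

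**Lemma 4.1.** *For every continuous $g:\mathbb R^d\to\mathbb R^d\otimes\mathbb R^d$, the sequence*

$$\Xi^n=\big(\Pi(X^n),Y^n,H^n,Z^n,I^n(g)\big)$$

*is tight in $\mathbb D$.*

*Proof.* The variables $\|\Xi^n\|_q$ are bounded in probability by Lemma 3.3 and (3.1).

Let $h$ be the matrix obtained by stacking $f$ and $g$, and take $h_\varepsilon=h$. By (4.2), $\omega_{J^{n,\varepsilon}}(T)\le C^{n,\varepsilon}\omega_{Z^n}(T)$ for every interval $T\subset[0,q]$. Hence

$$\omega'_{(H^n,Z^n,I^n(h))}(\delta,q)\le(1+C^{n,\varepsilon})\,\omega'_{(H^n,Z^n)}(\delta,q)+2\|I^n(h)-J^{n,\varepsilon}\|_q.$$

Choose $\varepsilon$ small using (4.1), and then $\delta$ small using the tightness of $(H^n,Z^n)$. This shows that $(H^n,Z^n,I^n(h))$ is tight. So is its linear image $V^n=(Y^n,H^n,Z^n,I^n(g))$.

Finally, applying (2.4) on each cell of a partition gives

$$\omega'_{\Xi^n}(\delta,q)\le2\,\omega'_{V^n}(\delta,q)+\sqrt{2B^n_q\,\omega'_{V^n}(\delta,q)}.$$

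Lemma 3.3 completes the proof. ∎

**Lemma 4.2.** *If $h$ is continuous and vanishes on $\bar D$, then $\|I^n(h)\|_q\to0$ in probability for every $q$.*

*Proof.* The functions $h_\varepsilon=h\,\mathbf 1_{\{|\beta|>2\varepsilon\}}$ converge to $h$ locally uniformly. By (4.1), it suffices to show that $\|J^{n,\varepsilon}\|_q\to0$ in probability for fixed $\varepsilon$.

By Lemmas 4.1 and 3.3, both

$$\gamma_n=\omega'_{(Y^n,Z^n)}(n^{-1/2},q+1)+\frac1n\qquad\text{and}\qquad\rho_n=\gamma_n+\sqrt{2\gamma_nB^n_{q+1}}+B^n_{q+1}e^{-\sqrt n}$$

tend to $0$ in probability. For each sample point, choose a partition $0=s_0<\dots<s_l=q+1$ such that $s_j-s_{j-1}\ge n^{-1/2}$ for $j<l$ and $(Y^n,Z^n)$ oscillates by at most $\gamma_n$ on each cell $[s_{j-1},s_j)$. By (2.5),

$$|\beta(X^n_{s_j-})|\le\rho_n,\qquad0<j<l.$$

On every interval $[u,v)$ occurring in (4.2) we have $|\beta(X^n)|>\varepsilon$. If $\rho_n<\varepsilon$, it follows that $(u,v]$ contains no point $s_j$. Then $u$ and $v$ lie in the same cell, and $|Z^n_v-Z^n_u|\le\gamma_n$. Thus

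$$\|J^{n,\varepsilon}\|_q\le C^{n,\varepsilon}\gamma_n\quad\text{on }\{\rho_n<\varepsilon\},$$

which proves the lemma. ∎

**Theorem 4.3** (Łaukajtys and Słomiński [11]). *Assume* (H)*. Let $g:\mathbb R^d\to\mathbb R^d\otimes\mathbb R^d$ be continuous, and let $t_1,\dots,t_m\in\mathbb R^+$ satisfy $P(\Delta H_{t_i}=0)=P(\Delta Z_{t_i}=0)=1$ for each $i$.*

*(i) The sequence*

$$\Big(X^n_{t_1},\dots,X^n_{t_m},H^n,Z^n,\int_0^\cdot g(X^n_{s-})\,dZ^n_s\Big) \tag{4.3}$$

*is tight in $\mathbb R^{md}\times\mathbb D(\mathbb R^+,\mathbb R^{3d})$. Each of its limit points is the law of*

$$\Big(X_{t_1},\dots,X_{t_m},H,Z,\int_0^\cdot g(X_{s-})\,dZ_s\Big) \tag{4.4}$$

*for some weak solution of* (1.1)*.*

*(ii) If* (1.1) *has a unique weak solution $X$, then* (4.3) *converges in law to* (4.4)*.*

*(iii) If* (1.1) *has a unique weak solution $X$, then $X^n$ converges weakly to $X$ in the $S$-topology.*

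*Proof.* (i) By Lemmas 4.1 and 3.3, every subsequence has a further subsequence along which $(\Xi^n,(B^n_q)_{q\in\mathbb N})$ converges in law in $\mathbb D\times\mathbb R^{\mathbb N}$. We work along it and denote the limit of $\Xi^n$ by $(X,Y,H,Z,I)$.

By Theorem 3.1, $Z$ is a semimartingale for the filtration generated by this limit. The same theorem shows that, jointly with $\Xi^n$, the integrals of $f(\Pi(X^n_-))$ and $g(\Pi(X^n_-))$ against $Z^n$ converge in law to those of $f(X_-)$ and $g(X_-)$ against $Z$. By Lemma 4.2, the processes

$$Y^n-H^n-\int f(\Pi(X^n_-))\,dZ^n=I^n(f-f\circ\Pi),$$

$$I^n(g)-\int g(\Pi(X^n_-))\,dZ^n=I^n(g-g\circ\Pi)$$

tend to zero in probability, locally uniformly. Consequently

$$Y=H+\int_0^\cdot f(X_{s-})\,dZ_s,\qquad I=\int_0^\cdot g(X_{s-})\,dZ_s. \tag{4.5}$$

Use Skorokhod's representation theorem to realize the convergence of $(\Xi^n,(B^n_q)_q)$ almost surely on $[0,1]$. On this space, recover $X^n$ and $K^n$ from $Y^n$ by (2.3), which preserves all joint laws. Then Lemma 2.3 applies to almost every path. It shows that $(X,X-Y)$ solves the Skorokhod problem for $Y$, so by (4.5) we have a weak solution of (1.1).

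Since $\Delta Y=\Delta H+f(X_-)\Delta Z$, Lemma 2.3 also gives $X^n_{t_i}\to X_{t_i}$ almost surely. Thus every subsequence of (4.3) has a further subsequence converging in law to a limit of the form (4.4). This proves (i).

(ii) The integral in (4.4) is a limit in probability of Riemann sums. By (i), it is therefore enough to know that the joint law of $(X,H,Z)$ is unique. Weak uniqueness as defined above concerns only $(X,K)$, so we supply this step.

Take two weak solutions on $(\Omega^1,P^1)$ and $(\Omega^2,P^2)$. Together they define a weak solution on the disjoint union $\Omega^1\sqcup\Omega^2$, with the union filtration and the measure $\bar P=(P^1+P^2)/2$. For a Borel set $A\subset\mathbb D$, put

$$Q=\mathbf 1_{\{(H,Z)\in A\}}P^1+\mathbf 1_{\{(H,Z)\notin A\}}P^2.$$

Then $Q$ is a probability measure, $Q\ll\bar P$, and $(H,Z)$ has the prescribed law under $Q$. An absolutely continuous change of measure preserves semimartingales and stochastic integrals [17, Chapter II, Theorems 2 and 14]. So we again have a weak solution under $Q$.

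Weak uniqueness gives $Q(X\in E)=P^2(X\in E)$ for every Borel set $E\subset\mathbb D$. Subtracting $P^2(X\in E,(H,Z)\notin A)$ from both sides yields

$$P^1\big(X\in E,\,(H,Z)\in A\big)=P^2\big(X\in E,\,(H,Z)\in A\big),$$

as required.

(iii) We verify the definition recalled in the Appendix. Given a subsequence, take the further subsequence and the representation on $[0,1]$ from the proof of (i). By uniqueness, the limit $X$ has the required law.

Almost surely, $X^n_t\to X_t$ at all continuity points of $Y$, and $\sup_nB^n_q<\infty$ for all $q$. The numbers of oscillations satisfy

$$N_{2\eta}(X^n,q)\le N_\eta(Y^n,q)+|K^n|_q/\eta.$$

The right side is almost surely bounded in $n$. Indeed, $Y^n$ converges in $\mathbb D$, so $\sup_n\omega'_{Y^n}(\delta,q)<\eta$ for some $\delta>0$, and then $N_\eta(Y^n,q)\le q/\delta+1$. By (S1) and (S2), $X^n\to X$ in the $S$-topology almost surely. Redefine all paths as zero on the exceptional null set.

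Finally, enumerate the almost surely finite variables $\sup_n\|X^n\|_q$ and $\sup_nN_{1/j}(X^n,q)$, for $q,j\in\mathbb N$, as $\zeta_1,\zeta_2,\dots$. Given $\varepsilon>0$, choose constants $c_i$ with $P(\zeta_i>c_i)<\varepsilon2^{-i}$. By (S1), these constants define an $S$-compact set that contains all the $X^n$ with probability greater than $1-\varepsilon$. ∎

## Appendix: The $S$-topology

This material is used only in Theorem 4.3(iii). It is due to Jakubowski [4]; see [5] for the half-line and for vector-valued paths.

Let $N_\eta(x,q)$ be the largest $l$ for which there are times

$$0\le u_1<v_1\le u_2<v_2\le\dots\le u_l<v_l<q$$

with $|x_{v_i}-x_{u_i}|>\eta$ for all $i$. We need two facts.

**(S1)** For any finite constants $c_q$ and $c_{q,j}$, the set of càdlàg paths satisfying

$$\sup_{t<q}|x_t|\le c_q,\qquad N_{1/j}(x,q)\le c_{q,j},\qquad q,j\in\mathbb N,$$

is $S$-compact. (Relative compactness is Jakubowski's criterion. The set is closed because an $S$-convergent sequence has a subsequence converging pointwise on a dense set, and paths are right-continuous.)

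**(S2)** If a relatively $S$-compact sequence converges to a càdlàg path $x$ at every point of a dense subset of $\mathbb R^+$, then it converges to $x$ in the $S$-topology.

Processes $X^n$ *converge weakly to $X$ in the $S$-topology* if every subsequence has a further subsequence for which the $X^n$ and $X$ have copies on $[0,1]$, equipped with Lebesgue measure, with two properties:

1. The copies of $X^n$ converge to the copy of $X$ in the $S$-topology at every sample point.
2. For each $\varepsilon>0$, some $S$-compact set contains all the copies of $X^n$ with probability greater than $1-\varepsilon$.
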